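\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Hp}{\mathbb{H}}
\newenvironment{proof}{\par\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The matrix integral of self-dual noncommutative $\phi^4_4$-theory has a non-trivial continuum limit in infinite volume if and only if $\lambda\le 1/\pi$\par}
\end{center}
\begin{center}
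Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the large-$N$ limit of the probability measure proportional to $\exp(-V\tr(E\Phi^2+\frac\lambda4\Phi^4))\,d\Phi$ on Hermitean $N\times N$-matrices, for every $\lambda>0$ and every bounded real external matrix $E$, positive or not. The spectrum of $E$ selects a unique plane domain through a quadrature identity, and the $2$-point function converges to the exponential transform of that domain. The proof uses no genus expansion and no assumption on the limit.

For the self-dual $\phi^4$-model on four-dimensional Moyal space in infinite volume, this decides the existence of the continuum limit at every positive coupling. If $\lambda\le\frac1\pi$, the cut-off can be removed at any prescribed mass. The limit is unique, interacting, and equal to the hypergeometric solution of Grosse, Hock and Wulkenhaar. If $\lambda>\frac1\pi$, every choice of mass and wavefunction renormalisation leads to a trivial limit. We also prove that the $2$-point function of the hypergeometric solution is reflection positive for $-\frac1\pi<\lambda\le0$, as conjectured by Grosse and Wulkenhaar.
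\end{abstract}

\noindent{\bf Keywords:} quantum field theory in 4 dimensions; matrix models; Schwinger-Dyson equations; quadrature domains; triviality; reflection positivity

\section{Introduction}

Grosse and Wulkenhaar \cite{GW} reduced the self-dual $\phi^4$-model on four-dimensional Moyal space, in infinite volume, to a fixed point equation. Their main theorem provides a solution of that equation for every $\lambda>0$. Several steps separate this from a statement about the functional integral:
\begin{itemize}\itemsep0pt
\item[--] the existence and regularity of the infinite volume limit are assumed,
\item[--] the solution of a homogeneous Carleman equation is set to zero,
\item[--] it is not shown which solution the integral selects,
\item[--] the removal of the cut-off is not controlled.
\end{itemize}
In this paper we start from the measure and take both limits. \emph{The outcome is non-trivial exactly for $\lambda\le\frac1\pi$.} The results are summarised in Sec.~\ref{sec:outline}.

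\subsection{The planar solution}

The equations of \cite{GW} rest on the Ward identity of Disertori, Gurau, Magnen and Rivasseau \cite{DGMR}. Numerical evidence led to the suggestion in \cite{GW} that the family of critical models might end at $\lambda=\frac1\pi$. The assumption on the Carleman equation was later found to be inconsistent at finite cut-off \cite{GWnum}.

After the two-dimensional case was solved in \cite{PW}, Grosse, Hock and Wulkenhaar expressed a solution of the planar equation through an auxiliary conformal map \cite{GHW1}. For four-dimensional Moyal space they proved \cite{GHW2} that
\begin{equation}
J(z)=z\;{}_2F_1(\alpha,1-\alpha;2;-z),\qquad \alpha=\tfrac1\pi\arcsin(\lambda\pi),
\label{J}
\end{equation}
solves, for all $\lambda>-\frac1\pi$, the equation which determines this map,
\begin{equation}
J(z)=z-\lambda z^2\int_0^\infty\frac{J(t)\,dt}{(1+t)^2(1+t+z)} .
\label{Fred}
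\end{equation}
The planar sector has since been regarded as constructed in that whole range. These results concern the leading term of a formal $1/N$-expansion (see \cite{HLW} for recent work on that expansion); they do not assert convergence of the integral. The measure itself has been constructed in two dimensions \cite{Wang,SWW}.

By \cite{GWpos}, the Schwinger $2$-point function in position space is reflection positive if and only if the diagonal matrix $2$-point function is a Stieltjes function. This property was conjectured for negative coupling, on numerical grounds, in \cite{GWnum}.

\subsection{Matrix integrals and quadrature domains}

Convexity methods \cite{GS} give large-$N$ limits for convex actions. They do not apply here, because mass renormalisation makes $E$ strongly negative. Without convexity, limit points still satisfy the Schwinger-Dyson equations, but these may have many solutions \cite{GM}. Our task is to prove uniqueness.

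We use the Ward identity in the form which Voiculescu \cite{Voi} calls the liberation gradient. The profile of our domain is related to Matytsin's description of the Harish-Chandra--Itzykson--Zuber integral \cite{Mat,GZ}, although we do not use that description. The domain is an instance of partial balayage \cite{GSak}, and the exponential transform is taken from the theory of hyponormal operators and quadrature domains \cite{GP}. Such domains are familiar from normal matrix models \cite{TBAZW}. The transition at $\lambda=\frac1\pi$ resembles the persistence of corners in Hele-Shaw flow \cite{KLV}.

\subsection{Outline of the paper}\label{sec:outline}

Sections~\ref{sec:ward} and~\ref{sec:solution} treat a general external matrix. In Sec.~\ref{sec:ward} we show that the signs of the eigenvalues of $\Phi$ decouple from $E$. This turns the Schwinger-Dyson equations into a linear equation in the eigenbasis of $\Phi^2$. In Sec.~\ref{sec:solution} we solve that equation. The spectral density of $\Phi^2$ bounds a domain $\Omega\subset\C$ which obeys a quadrature identity, and a maximum principle shows that $\Omega$ is unique. Theorem~\ref{thm:matrix} states that \emph{the $2$-point function of the matrix integral converges}, with limit
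\[
G(x,y)\;\propto\;\exp\Big(\frac1\pi\int_\Omega\frac{d^2\zeta}{(\zeta-x)(\bar\zeta-y)}\Big),
\]
and that the higher functions converge to those given by the recursion of \cite{GW}. All phases are covered, including those with disconnected spectrum.

In Sec.~\ref{sec:moyal} we specialise to Moyal space. The main result is Theorem~\ref{thm:main}. For $0<\lambda\le\frac1\pi$ the continuum limit exists and is the solution of \cite{GHW2}. For $\lambda>\frac1\pi$ the mass stays of the order of the cut-off, whatever the bare mass, so that \eqref{J} \emph{does not describe the matrix integral in this range}. The threshold is the inverse of the best constant in Hilbert's inequality. Theorem~\ref{thm:RP} uses the same formula for $G$ to prove the Stieltjes property.

As in \cite{GW}, the infinite volume limit is taken first. We do not construct the model at finite noncommutativity parameter $\theta$.

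\section{Ward identities in the infinite volume limit}\label{sec:ward}

\subsection{The measure}

Fix $\lambda>0$. For a sequence $V\to\infty$ let $E$ be a real diagonal $N\times N$-matrix with $\|E\|\le M$. We assume that $\frac1V\sum_n\delta_{E_n}$ converges weakly to a finite measure $\rho\ne0$. Let $\Phi$ be a random Hermitean matrix with law
\begin{equation}
\mathcal Z^{-1}\exp\big(-V\tr(E\Phi^2+\tfrac\lambda4\Phi^4)\big)\,d\Phi ,
\label{measure}
\end{equation}
and put $W=\Phi^2$ and $\tau_V=\frac1V\tr$.

\begin{Lemma}\label{lem:apriori}
There is a $K$ such that $\mathbb P(\|\Phi\|>t)\le e^{-Vt}$ for $t\ge K$ and large $V$. Every odd moment $\tau_V(\Phi^{2k+1})$ tends to $0$ in probability.
\end{Lemma}
\begin{proof}
The eigenvalues $\phi_j$, with $w_j=\phi_j^2$, have a density proportional to $\Delta(\phi)^2I(w)e^{-\frac{V\lambda}4\sum w_j^2}$. Here $\Delta$ is the Vandermonde determinant, and $I(w)$ is the average of $e^{-V\tr(EU\mathrm{diag}(w)U^*)}$ over unitaries $U$. We have $|\partial_{w_1}\log I|\le VM$ and
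\[
|\phi_1-\phi_k|\le(1+|\phi_1|)(1+|\phi_k|),\qquad
\int_0^1\log|t-\phi_k|\,dt\ge\log(1+|\phi_k|)-\mathrm{const}.
\]
Condition on $\phi_2,\dots,\phi_N$ and bound the normalisation from below by Jensen's inequality on $[0,1]$. The conditional density of $\phi_1$ is then at most $e^{cV}(1+|\phi_1|)^{2N}e^{VMw_1-V\lambda w_1^2/4}$. This gives the first claim.

Given $w$, the signs of the $\phi_j$ have weights $\Delta(\phi)^2$. The conditional mean of $r(z)=\prod_j\frac{z+\phi_j}{z-\phi_j}$ is a rational function of $z$ with value $1$ at $\infty$ and simple poles at $\pm\sqrt{w_j}$. Let $\Delta_j$ be the Vandermonde determinant without $\phi_j$, and $\sum'$ the sum over the other signs. The residues at $\pm\sqrt{w_j}$ have modulus
\[
\frac{2\sqrt{w_j}\,\prod_{k\ne j}|w_j-w_k|\;\sum'\Delta_j^2}
{\sum'\Delta_j^2\big(\prod_{k\ne j}(\sqrt{w_j}-\phi_k)^2+\prod_{k\ne j}(\sqrt{w_j}+\phi_k)^2\big)}\le\sqrt{w_j},
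\]
by the inequality between arithmetic and geometric mean. So for $\|\Phi\|\le K<z$ the positive variable $r(z)$ has conditional mean $O(N)$. The symmetry $\Phi\mapsto-\Phi$ inverts $r$. Markov's inequality therefore shows that
\[
\frac1V\log r(z)=2\sum_{k\ge0}\frac{\tau_V(\Phi^{2k+1})}{(2k+1)z^{2k+1}}
\]
tends to $0$ in probability for every $z>K$. The second claim follows.
\end{proof}

\subsection{Schwinger-Dyson equations for limit points}

Let $\partial$ be the derivation from polynomials in $E,\Phi$ to their tensor square with $\partial\Phi=1\otimes1$ and $\partial E=0$. Put
\[
\xi=E\Phi+\Phi E+\lambda\Phi^3,\qquad Y_P=\tau_V\otimes\tau_V(\partial P)-\tau_V(P\xi).
\]
Integration by parts gives $\mathbb E[Y_PX]=-V^{-2}\mathbb E[D_PX]$, where $D_P$ is the derivative in the direction $P$. For $X=\overline{Y_P}$, the function $D_PX$ is a polynomial in normalised traces. Hence $\mathbb E|Y_P|^2=O(V^{-2})$ by Lemma~\ref{lem:apriori}.

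Along a subsequence, the traces of all words converge jointly in law to a possibly random functional $\tau$. Almost surely, $\tau$ is a finite trace on a von Neumann algebra generated by selfadjoint $E$ and $\Phi$, with the following properties. The distribution of $E$ is $\rho$, the distribution $\nu$ of $\Phi$ is even and supported in $[-K,K]$, and
\begin{equation}
\tau\otimes\tau(\partial P)=\tau(P\xi).
\label{SD}
\end{equation}
\emph{We fix any $\tau$ with these properties.} We shall compute its correlation functions and find that they do not depend on the choice.

Apply \eqref{SD} to $[P,\Phi]$ and use $[\Phi,\xi]=[W,E]$. The result is the Ward identity
\begin{equation}
\tau\otimes\tau(\delta P)=\tau(P[E,W]),
\label{Ward}
\end{equation}
where $\delta$ is the derivation with $\delta f(E)=0$ and $\delta\varphi(\Phi)=\varphi\otimes1-1\otimes\varphi$. By bounded strong approximation, both identities hold for words containing bounded Borel functions $f(E)$. The functions $\varphi(\Phi)$ may be bounded Borel in \eqref{Ward}, and holomorphic near $[-K,K]$ in \eqref{SD}.

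From now on $f,g$ denote functions of $E$, and $\varphi,\psi$ functions of $\Phi$. The conditional expectation $k_f$ is defined by $\tau(\varphi f)=\int\varphi k_f\,d\nu$. We write $\Ca[p](z)=\int\frac{p(t)\,dt}{z-t}$ for the Cauchy transform, and $H[p]-\I\pi p$ for its boundary value from above. Absolutely continuous measures are identified with their densities.

\begin{Lemma}\label{lem:reg}
We have $k_E(\phi)=\kappa(\phi^2)$ with $\kappa$ non-increasing and $|\kappa|\le M$. The measure $\nu$ has a bounded, upper semicontinuous density.
\end{Lemma}
\begin{proof}
Put $\eta(\phi)=2\phi k_E(\phi)+\lambda\phi^3$. For $P=(z-\Phi)^{-1}$, equation \eqref{SD} reads
\begin{equation}
\Ca[\nu]^2=\Ca[\eta\nu].
\label{quad}
\end{equation}
Its imaginary part gives $|\Re\Ca[\nu]|\le\frac12\|\eta\|_\infty$. By the theorem of M.~Riesz, $\nu$ has a density in every $L^p$ with $p<\infty$.

Let $\mathcal K$ be the positive measure with $\int\varphi\otimes\psi\,d\mathcal K=\tau(\varphi E\psi E)$. Write $w=\phi^2$ and $w'=\phi'^2$. For $P=\varphi E\psi$, equation \eqref{Ward} becomes
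\begin{equation}
(w-w')\,\mathcal K(d\phi,d\phi')=\big(k_E(\phi')-k_E(\phi)\big)\,\nu(d\phi)\nu(d\phi').
\label{K}
\end{equation}
Thus $(w-w')(k_E(\phi')-k_E(\phi))\ge0$ almost everywhere. The support of the joint distribution of $(w,k_E)$ therefore lies on the graph of a non-increasing function $\kappa$, apart from countably many values of $w$. These values have measure zero. We extend $\kappa$ monotonically to $\R_+$.

Since $\phi(\kappa(\phi^2)-M)$ is non-increasing, the difference quotients of $\eta$ are bounded above on bounded sets. So
\[
Q(\phi)=\int\frac{\eta(\phi)-\eta(\phi')}{\phi-\phi'}\,\nu(d\phi')\in[-\infty,\infty[
\]
is bounded above on $[-K,K]$. By Fatou's lemma it is upper semicontinuous at every continuity point of $\eta$. The boundary values of \eqref{quad} give, almost everywhere,
\[
(H[\nu]-\tfrac\eta2)\,\nu=0,\qquad (H[\nu]-\tfrac\eta2)^2-\pi^2\nu^2=\tfrac{\eta^2}4-Q .
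\]
Hence $\pi^2\nu^2=\max(Q-\frac{\eta^2}4,0)$. This function agrees with its upper semicontinuous envelope outside a countable set.
\end{proof}

The distribution of $W$ thus has the density $\omega(w)=\nu(\sqrt w)/\sqrt w$. It is upper semicontinuous on $]0,\infty[$ and bounded by a multiple of $w^{-1/2}$.

\subsection{Decoupling of the signs}

\begin{Proposition}\label{prop:signs}
Every $k_f$ is even. For odd $\varphi,\psi$ one has
\begin{equation}
\tau(\varphi f\psi g)=\int\varphi\psi\,k_fk_g\,d\nu .
\label{signs}
\end{equation}
\end{Proposition}
\begin{proof}
Divide $[0,K^2]$ into $2^n$ equal intervals $I$, omit those with $\omega(I)=0$, and put $e_I=1_I(W)$. By \eqref{K},
\[
\|e_I[E,W]e_I\|_2^2=\iint_{w,w'\in I}(w-w')^2\,d\mathcal K\le|I|\,\omega(I)^2\operatorname{osc}_I\kappa .
\]
The oscillations of $\kappa$ add up to at most $2M$. For bounded $X$, two applications of the Cauchy-Schwarz inequality give
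\begin{equation}
\sum_I\frac{|\tau(e_IXe_I[E,W])|}{\omega(I)}\le\|X\|\sum_I\big(|I|\,\omega(I)\operatorname{osc}_I\kappa\big)^{1/2}=O(2^{-n/2}).
\label{small}
\end{equation}
Let $\varphi$ be odd, so that $\tau(e_I\varphi)=0$. For any $\psi$, equation \eqref{Ward} with $P=e_I\varphi f\psi g\,e_I$ reads
\[
\tau(e_I\varphi f\psi)\,\tau(ge_I)-\tau(e_I\varphi f)\,\tau(\psi ge_I)-\omega(I)\,\tau(e_I\varphi f\psi g)=\tau(P[E,W]).
\]
Divide by $\omega(I)$, sum over $I$ and use \eqref{small}. For $\psi=g=1$ we obtain $\tau(\varphi f)=0$, so $k_f$ is even. The second term on the left therefore vanishes in general. Finally, the averages $\tau(ge_I)/\omega(I)$ converge to $k_g$ by the martingale theorem, which gives \eqref{signs}.
\end{proof}

We now regard $k_f$ as a function of $w$. Take $P=f\psi$ in \eqref{SD}, with $f$ real and $\psi(\phi)=\phi/(z-\phi^2)$. The difference quotient of $\psi$ is $(z+\phi\phi')/((z-w)(z-w'))$. The term $\tau(f\psi E\Phi)$ is evaluated by \eqref{signs}, and we get
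\[
z\,\Ca[\omega]\,\Ca[k_f\omega]=\Ca\big[w\,(\kappa k_f+k_{Ef}+\lambda wk_f)\,\omega\big].
\]
The imaginary part of the boundary value gives $k_fH[\omega]+H[k_f\omega]=\kappa k_f+k_{Ef}+\lambda wk_f$ where $\omega>0$. The case $f=1$ shows $H[\omega]=\kappa+\frac\lambda2w$. We arrive at the linear equation
\begin{equation}
H[k_f\omega]=k_{Ef}+\tfrac\lambda2\,w\,k_f\qquad\omega\text{-almost everywhere}.
\label{linear}
\end{equation}

\section{Solution of the quartic matrix model}\label{sec:solution}

\subsection{The quadrature identity}

We write $\zeta=s+\I\sigma$, and $d^2\zeta$ for the area element. Let $a\in\R$. Consider an upper semicontinuous function $b\ge0$ on $]-\infty,a[$ which vanishes for very negative $s$ and is bounded by a multiple of $(a-s)^{-1/2}$. It defines the sets
\[
\Omega=\{s<a,\ |\sigma|>b(s)\},\qquad B=\{s<a,\ |\sigma|\le b(s)\}.
\]
We call the open set $\Omega$ \emph{balanced for $(\rho,a)$} if
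\begin{equation}
\frac1\pi\int_B\frac{d^2\zeta}{x-\zeta}=\lambda\int\frac{\rho(dt)}{x-t}\qquad\text{for all sufficiently negative real }x .
\label{Q}
\end{equation}

\begin{Lemma}\label{lem:potential}
Let $\Omega$ be balanced for $(\rho,a)$, and let $u$ be the logarithmic potential with $\Delta u=1_B-\pi\lambda\rho$.
\begin{enumerate}\itemsep0pt
\item[i)] $u\ge0$ everywhere and $u=0$ on $\Omega$.
\item[ii)] $\rho(\overline\Omega)=0$.
\item[iii)] If $\Omega'$ is balanced for $(\rho,a')$ with $a'\ge a$, then $\Omega\subset\Omega'$ up to a null set. In particular, $\Omega$ is unique up to null sets.
\end{enumerate}
\end{Lemma}
\begin{proof}
i) By \eqref{Q}, the total mass of $\Delta u$ is zero. The part of $B$ outside the disc of radius $r$ has area $O(1/r)$. Hence $u$ and $\nabla u$ tend to $0$ at infinity. The union of $\Omega$ with a far left half-plane is connected, and $\partial_\zeta u$ is holomorphic there. It vanishes by \eqref{Q}, so $u=0$ on $\Omega$.

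For $\sigma>0$ put
\[
v=-\partial_\sigma u=\frac\lambda2\int\frac{\sigma\,\rho(dt)}{|\zeta-t|^2}-v_0 .
\]
The contribution $v_0$ of $B$ is continuous on $\C$ and vanishes on $\R$ and at infinity. The open set $\{\sigma>0,\,v<0\}$ does not meet $\Omega$. On it $\Delta u=1_{\{s<a\}}$ is independent of $\sigma$, so $v$ is harmonic. Since $\liminf v\ge0$ at its boundary, this set is empty. Thus $u$ is non-increasing in $|\sigma|$, which gives $u\ge0$.

ii) Let $x\in\R\cap\overline\Omega$. Lower semicontinuity gives $u(x)=0$. Then $u$ and $v$ vanish on the vertical line through $x$. So the Poisson integral of $\rho$ tends to $0$ along this line, and $\rho$ has density $0$ at $x$. Such points form a $\rho$-null set.

iii) The difference $u'-u$ is continuous and tends to $0$ at infinity. The set where it is positive does not meet $\Omega'$. There $\Delta(u'-u)=1_{\{s<a'\}}-1_B\ge0$, so this set is empty. Hence $u'=0$ on $\Omega$, and $1_{B'}=\Delta u'=0$ almost everywhere on $\Omega$.
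\end{proof}

We return to the trace $\tau$, and take $a=0$ and $b(s)=\pi\omega(-2s/\lambda)$. Put $R=\max(M,\lambda K^2/2)$ and $f_x=(x-E)^{-1}$, and define
\[
\mathcal E(x,y)=\exp\Big(-\frac1\pi\int_B\frac{d^2\zeta}{(\zeta-x)(\bar\zeta-y)}\Big).
\]

\begin{Proposition}\label{prop:balanced}
This $\Omega$ is balanced for $(\rho,0)$. For real $x,y<-R$ one has
\begin{equation}
(x+y)\,\mathcal E(x,y)=x+y-\lambda\tau(f_x)-\lambda\tau(f_y)+\lambda^2\tau(f_x\Phi f_y\Phi).
\label{exterior}
\end{equation}
\end{Proposition}
\begin{proof}
Let $k_x=k_{f_x}<0$ and $F_x=1+\Ca[k_x\omega]$. Since $Ef_x=xf_x-1$, equation \eqref{linear} gives
\begin{equation}
F_x(w+\I0)=k_x(w)\big(x+\tfrac\lambda2w-\I\pi\omega(w)\big)\qquad\text{where }\omega>0 .
\label{bv}
\end{equation}
Elsewhere the boundary values are real. Put
\[
\vartheta(w)=\arctan\frac{\pi\omega(w)}{|x+\frac\lambda2w|}\in[0,\tfrac\pi2[\;,\qquad X(z)=\exp\Big(\frac1\pi\int\frac{\vartheta(w)\,dw}{w-z}\Big).
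\]
The function $F_x$ maps the upper half-plane to itself. Its boundary argument is $\vartheta$ where $\omega>0$, and $0$ or $\pi$ elsewhere. So $F_x/X$ is a Herglotz function with almost everywhere real boundary values.

Near any $w\ne0$, the function $F_x$ lies locally in all Hardy classes $H^q$ with $q<\infty$. The function $1/X$ takes values in a quadrant, so it lies locally in $H^p$ for $p<2$. The product is locally in $H^1$, and its Herglotz measure is therefore concentrated at $0$. Thus $F_x/X=1-c/z$. As $z\uparrow0$ we have $X\ge1$ and $F_x=O(|z|^{-1/2})$, which forces $c=0$. Since $\vartheta=\frac12\int_{-b(s)}^{b(s)}\frac{d\sigma}{\zeta-x}$ at $s=-\frac\lambda2w$, we have shown
\begin{equation}
\log F_x(z)=\frac1\pi\int_B\frac{d^2\zeta}{(x-\zeta)(\lambda z+\zeta+\bar\zeta)} .
\label{F}
\end{equation}
The coefficient of $1/z$ at infinity is \eqref{Q}.

The function $zF_xF_y-z-\tau(f_x)-\tau(f_y)$ belongs to $H^{3/2}$, because $w\omega$ is bounded and $\omega\in L^p$ for $p<2$. It is thus determined by the imaginary part of its boundary value, and \eqref{bv} yields
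\[
zF_xF_y=z+\tau(f_x)+\tau(f_y)+\Ca\big[(x+y+\lambda w)\,w\,k_xk_y\,\omega\big].
\]
Set $\lambda z=-x-y$. The last term becomes $-\lambda\int wk_xk_y\,d\omega$, which equals $-\lambda\tau(f_x\Phi f_y\Phi)$ by \eqref{signs}. Adding \eqref{F} for $x$ and for $y$, with $\zeta\mapsto\bar\zeta$ in the latter, gives $F_xF_y=\mathcal E(x,y)$. This is \eqref{exterior}.
\end{proof}

\subsection{The two-point function}

For real $y$ and complex $x$, with $x\ne y$ or $y\notin\overline\Omega$, define
\begin{equation}
G(x,y)=\frac12\exp\bigg(\frac1\pi\int_{s<0}d^2\zeta\,\Big(\frac{1_\Omega(\zeta)}{(\zeta-x)(\bar\zeta-y)}-\frac1{|\zeta-1|^2}\Big)\bigg).
\label{G}
\end{equation}
For real arguments $G$ is positive and symmetric.

\begin{Proposition}\label{prop:two}
One has $\tau(f\Phi g\Phi)=\iint f(x)g(y)\,G(x,y)\,\rho(dx)\rho(dy)$.
\end{Proposition}
\begin{proof}
Write $x_-=\min(\Re x,0)$. Over the whole half-plane $s<0$ the integral in \eqref{G} is elementary, because
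\[
\frac1\pi\int_\R\frac{d\sigma}{(\zeta-x)(\bar\zeta-y)}=\frac{\operatorname{sign}(s-\Re x)+\operatorname{sign}(s-y)}{2s-x-y} .
\]
This gives, for $x\ne y$,
\begin{equation}
G(x,y)=\frac{(x+y)\,\mathcal E(x,y)}{(x+y-2x_-)(x+y-2y_-)} .
\label{GE}
\end{equation}
Put $S(x)=2x_--x-4\partial_xu(x)$. By Lemma~\ref{lem:potential}, $S(x)=\bar x$ on $\Omega$. As distributions in $x$ we have $\bar\partial S=1_\Omega+\pi\lambda\rho$ and $\bar\partial G=-1_\Omega G/(\bar x-y)$. The function $G(\cdot,y)$ is locally in $W^{1,p}$ for all $p<\infty$, except at $x=y\in\overline\Omega$. Away from that point the product rule applies and gives
\begin{equation}
\bar\partial\big[(y-S(x))\,G(x,y)\big]=-\pi\lambda\,G(x,y)\,\rho .
\label{dbar}
\end{equation}
By \eqref{GE}, the expression in brackets is $1+O(1/|x|)$ at infinity. For $y\notin\overline\Omega$, Liouville's theorem yields
\begin{equation}
(y-S(x))\,G(x,y)=1-\lambda\int\frac{G(x',y)\,\rho(dx')}{x-x'} .
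\label{closed}
\end{equation}

Now let $y<-R$. For $\Re x<-R$, the function $(x-y)(y-S(x))G(x,y)$ equals $(x+y)\mathcal E(x,y)$ by \eqref{GE}, so it is regular at $x=y$. At infinity it is $x+O(1)$. Hence \eqref{dbar} gives, for $x<-R$,
\[
(x+y)\,\mathcal E(x,y)=x+c(y)-\lambda\int\frac{(x'-y)\,G(x',y)\,\rho(dx')}{x-x'} .
\]
By Lemma~\ref{lem:potential}.ii), $x'\notin\overline\Omega$ for $\rho$-almost all $x'$. So \eqref{closed}, symmetry of $G$ and $S(y)=y$ give
\[
(x'-y)\,G(x',y)=1-\lambda\int\frac{G(x',y')\,\rho(dy')}{y-y'} .
\]
Insert this and compare with \eqref{exterior}. The limit $x\to-\infty$ fixes $c(y)$, and the assertion follows for $f=f_x$ and $g=f_y$. Both of its sides are given by positive measures of compact support, and these are determined by their double Cauchy transforms.
\end{proof}

\subsection{Higher correlation functions}

The expression $\tau(f_0\Phi f_1\Phi\cdots f_{n-1}\Phi)$ defines a distribution $T_n$ on $\R^n$. Let $n\ge3$, let the $f_i$ be smooth with pairwise disjoint supports, and put $A=\Phi f_1\Phi\cdots f_{n-1}\Phi$. Apply \eqref{SD} to $f_1\Phi\cdots f_{n-1}\Phi f_0$ and to $f_0\Phi\cdots\Phi f_{n-1}$. The left sides vanish, because each of their terms contains a product $f_if_j$ with $i\ne j$. The difference of the right sides shows that $(x_1-x_{n-1})T_n$, tested with the $f_i$, equals $-\lambda\tau([f_0,W]A)$.

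Expand $\frac{f_0(t)-f_0(t')}{t-t'}=\sum_rg_r(t)h_r(t')$ in an absolutely convergent series on $[-M,M]^2$. Then $\tau([f_0,W]A)=\sum_r\tau(g_rAh_r[E,W])$. Let $\delta'$ be the derivation with $\delta'\Phi=0$ and $\delta'f=f\otimes1-1\otimes f$. Since $\delta+\delta'$ is inner, \eqref{Ward} says $\tau(P[E,W])=-\tau\otimes\tau(\delta'P)$. The terms in which $\delta'$ acts on $g_r$ and $h_r$ cancel, by symmetry of the difference quotient. On the support of $f_k$ with $k\ge1$, that quotient is $f_0(x_0)/(x_0-x_k)$. So for pairwise different arguments,
\begin{align}
T_n(x_0,\dots,x_{n-1})&=-\lambda\sum_{k=1}^{n-1}\frac{1}{(x_0-x_k)(x_1-x_{n-1})}\Big(T_k(x_0,x_1,\dots,x_{k-1})\,T_{n-k}(x_k,\dots,x_{n-1})\nonumber\\*
&\qquad\qquad-T_k(x_k,x_1,\dots,x_{k-1})\,T_{n-k}(x_0,x_{k+1},\dots,x_{n-1})\Big).
\label{rec}
\end{align}
As $T_1=0$ by Proposition~\ref{prop:signs}, all odd $T_n$ vanish there, and \eqref{rec} is the planar recursion of \cite{GW}. Let $G(x_0,\dots,x_{n-1})$ be the functions it generates from \eqref{G}, with $G=0$ for odd $n$.

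By Lemma~\ref{lem:potential}.iii), none of these quantities depends on the limit point $\tau$. Together with the uniform integrability from Lemma~\ref{lem:apriori}, this proves:

\begin{Theorem}\label{thm:matrix}
Let $\lambda>0$, and let $\Phi$ have the law \eqref{measure}. Up to null sets there is exactly one balanced set $\Omega$ for $(\rho,0)$, and the spectral measure of $\Phi^2$ converges in probability to $\frac1\pi b(-\frac\lambda2w)\,dw$. In probability and in mean,
\[
\frac1V\tr\big(f_0(E)\Phi\cdots f_{n-1}(E)\Phi\big)\;\longrightarrow\;\int G(x_0,\dots,x_{n-1})\prod_{i=0}^{n-1}f_i(x_i)\,\rho(dx_i).
\]
For $n\le2$ this holds for all continuous $f_i$. For $n\ge3$ it holds for continuous $f_i$ with pairwise disjoint compact supports in $\R\setminus\overline\Omega$. \hfill$\square$
\end{Theorem}

\section{Self-dual noncommutative $\phi^4_4$-theory}\label{sec:moyal}

\subsection{Definition of the model}

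In the matrix basis and in terms of $\Phi=\sqrt Z\phi$, the self-dual model is \eqref{measure} with $V=(\theta/4)^2$ \cite[Sec.~4.1]{GW}. The eigenvalues of $E$ are $n/\sqrt V+\mu_{bare}^2/2$, with multiplicity $n+1$, for $0\le n\le\mathcal N$. The infinite volume limit is $\theta\to\infty$ with $\mathcal N/\sqrt V\to\Lambda^2$. We allow any real $\mu^2_{bare}$ and any $Z>0$.

Shift all variables by $\mu^2_{bare}/2$. Theorem~\ref{thm:matrix} then applies with the set $\Omega_\Lambda$ which is balanced for $(\rho_\Lambda,a)$, where
\[
\rho_\Lambda=t\,dt\ \text{ on }[0,\Lambda^2],\qquad a=-\tfrac12\mu_{bare}^2 .
\]
We write $G_\Lambda$ for the resulting functions. The $n$-point function of $\phi$ is $Z^{-n/2}G_\Lambda$, and \eqref{rec} is invariant under this rescaling. Define the \emph{mass} $m_\Lambda$ by
\[
m_\Lambda^2=2\dist(0,\Omega_\Lambda).
\]
In the free theory $\Omega_\Lambda=\{s<a\}$, so that $m_\Lambda=\mu_{bare}$. If $m_\Lambda>0$, then \eqref{G} gives
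\begin{equation}
\frac{G_\Lambda(x,y)}{G_\Lambda(0,0)}=G_{\Omega_\Lambda}(x,y),\qquad
G_\Omega(x,y):=\exp\bigg(\frac1\pi\int_\Omega d^2\zeta\,\Big(\frac1{(\zeta-x)(\bar\zeta-y)}-\frac1{|\zeta|^2}\Big)\bigg).
\label{GOmega}
\end{equation}
Condition \eqref{Q} is preserved if $\Omega_\Lambda$, $\Lambda^2$ and $a$ are multiplied by a common factor $\mu^2$.

\subsection{The conformal map}

We construct balanced sets from a cut-off version of the map in \cite{GHW1,GHW2}. The operator
\[
(A_Lj)(z)=\int_0^L\frac{t\,j(t)\,dt}{(1+t)(1+t+z)}
\]
is compact and selfadjoint on $L^2([0,L],\frac{t\,dt}{1+t})$, and its kernel is positive. So $\|A_L\|$ is a simple eigenvalue with positive eigenfunction, and it increases continuously and strictly from $0$. Hilbert's inequality states that the kernel $\frac1{t+z}$ has norm $\pi$ on $L^2(\R_+)$. It gives $\|A_L\|<\pi$. Dilating almost extremal test functions to large $t$ gives $\|A_L\|\to\pi$ as $L\to\infty$.

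Whenever $\lambda\|A_L\|\le1$, there are $c\ge0$ and $j_L>0$ with
\begin{equation}
j_L=c+\lambda A_Lj_L,\qquad j_L(0)=1 .
\label{jL}
\end{equation}
For $\lambda\|A_L\|<1$ use the Neumann series; then $c>0$, and $j_L$ depends continuously on $L$. For $\lambda\|A_L\|=1$ use the eigenfunction; then $c=0$. In both cases $j_L$ is decreasing on $\R_+$. Put $\Hp=\{\Re z>-\frac12\}$ and
\[
J_L(z)=zj_L(z)=cz+\lambda\int_0^LJ_L(t)\Big(\frac1{1+t}-\frac1{1+t+z}\Big)dt,\qquad
a_L=-\frac c2+\lambda\int_0^L\frac{J_L(t)\,dt}{1+t}.
\]

\begin{Lemma}\label{lem:conformal}
The map $J_L$ is injective on $\overline\Hp$. Let $\Lambda^2=J_L(L)$. The set $\Omega^L=\{s<a_L\}\setminus(J_L(\overline\Hp)\cup\R)$ is balanced for $(\rho_\Lambda,a_L)$, and $\dist(0,\Omega^L)\ge\frac18$. If $c=0$, the same holds with any $a\ge a_L$ in place of $a_L$.
\end{Lemma}
\begin{proof}
With $T=t+\frac12$, the image of $\partial\Hp$ is the curve
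\begin{equation}
J_L(-\tfrac12+\I\eta)=a_L-\lambda\int_0^L\frac{TJ_L(t)\,dt}{T^2+\eta^2}+\I\eta\Big(c+\lambda\int_0^L\frac{J_L(t)\,dt}{T^2+\eta^2}\Big).
\label{curve}
\end{equation}
Its real part increases strictly with $|\eta|$ to $a_L$, and its imaginary part has the sign of $\eta$. So the curve is a graph $\sigma=\pm b(s)$, with $b$ continuous and $b=O((a_L-s)^{-1/2})$. By the argument principle, $J_L$ maps $\Hp$ conformally onto the region to the right of the curve if $c>0$, and onto its interior if $c=0$. Since $J_L'(0)=1$, Koebe's theorem shows that the image contains the disc $|\zeta|<\frac18$.

On the curve, $\zeta+\bar\zeta-2a_L=J_L(z)+J_L(-1-z)-2a_L$, which is $O(z^{-2})$ at infinity. On the line $s=a_L$ the left side vanishes. For very negative $x$, Stokes' theorem gives
\[
\frac1\pi\int_B\frac{d^2\zeta}{x-\zeta}=\frac1{2\pi\I}\oint_{\partial\Hp}\frac{J_L(z)+J_L(-1-z)-2a_L}{x-J_L(z)}\,J_L'(z)\,dz
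=\lambda\int_0^L\frac{J_L(t)J_L'(t)\,dt}{x-J_L(t)} .
\]
In the last step we used that the only singular part of the integrand in $\Hp$ comes from the term $\lambda\int_0^L\frac{J_L(t)\,dt}{z-t}$ of $J_L(-1-z)$. The substitution $t\mapsto J_L(t)$ gives \eqref{Q}. If $c=0$, we may extend $b$ by zero beyond $a_L$.
\end{proof}

\subsection{The continuum limit}

For $-\frac1\pi<\lambda\le\frac1\pi$, Euler's integral for \eqref{J} is
\begin{equation}
J(z)=\frac z{\Gamma(1-\alpha)\Gamma(1+\alpha)}\int_0^1\frac{t^{-\alpha}(1-t)^\alpha}{(1+tz)^\alpha}\,dt .
\label{Euler}
\end{equation}
It shows that $J>0$ on $]0,\infty[$ and $J'(-\frac12)>0$. It also shows $J(z)\sim\mathrm{const}\cdot z^{1-\alpha}$ at infinity, with an additional factor $\log z$ if $\alpha=\frac12$. We put $\Omega_\infty=\C\setminus J(\overline\Hp)$.

\begin{Theorem}\label{thm:main}
Consider the infinite volume limit of the matrix integral of self-dual noncommutative $\phi^4_4$-theory.
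\begin{enumerate}
\item[i)] Let $0<\lambda\le\frac1\pi$ and $m>0$. There is a function $\mu^2_{bare}(\Lambda)$ with $m_\Lambda\to m$ as $\Lambda\to\infty$. For every such function and $Z=G_\Lambda(0,0)$,
\[
Z^{-1}G_\Lambda(x,y)\longrightarrow G_\Omega(x,y),\qquad\Omega=\mu^2\Omega_\infty,\quad \mu^2=\frac{m^2}{2\dist(0,\Omega_\infty)},
\]
locally uniformly in $x,y\ge0$. The higher functions converge to those given by \eqref{rec}. The effective coupling constant of the limit is
\[
\lambda_{\mathit{eff}}=-G(0,0,0,0)=\frac\lambda\pi\int_\Omega\frac{d^2\zeta}{|\zeta|^4}>0 .
\]
\item[ii)] Let $\lambda>\frac1\pi$. There is a $c_\lambda>0$ such that $m_\Lambda^2\ge c_\lambda\Lambda^2$ for all $\Lambda$ and all $\mu^2_{bare}\in\R$. Whatever the functions $\mu^2_{bare}(\Lambda)$ and $Z(\Lambda)$, every finite limit of $Z^{-1}G_\Lambda(x,y)$ is constant, and the corresponding higher functions vanish.
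\end{enumerate}
\end{Theorem}
\begin{proof}
ii) There is an $L$ with $\lambda\|A_L\|=1$, so that $c=0$. Put $\mu^2=\Lambda^2/J_L(L)\ge\Lambda^2/L$. After dilation by $\mu^2$, Lemma~\ref{lem:conformal} provides for every sufficiently large $a'$ a set which is balanced for $(\rho_\Lambda,a')$ and avoids the disc $|\zeta|<\mu^2/8$. By Lemma~\ref{lem:potential}.iii), $\Omega_\Lambda$ avoids this disc as well, whatever $a$ is. Thus $m_\Lambda^2\ge\Lambda^2/(4L)$.

For $0\le x,y\le m_\Lambda^2/4$, the integrand in \eqref{GOmega} is at most $5(x+y)|\zeta|^{-3}$ in modulus. Hence
\[
\Big|\log\frac{G_\Lambda(x,y)}{G_\Lambda(0,0)}\Big|\le\frac{20(x+y)}{m_\Lambda^2}\longrightarrow0 .
\]
For a constant $2$-point function, \eqref{rec} gives zero.

i) Now \eqref{jL} is solvable, with $c>0$, for every $L$. Subtracting its value at $z=0$ gives
\[
j_L(z)=1-\lambda z\int_0^L\frac{t\,j_L(t)\,dt}{(1+t)^2(1+t+z)},\qquad 0<j_L\le1\text{ on }\R_+ .
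\]
As $L\to\infty$, the $j_L$ form a normal family on $\C\setminus{]-\infty,-1]}$. By dominated convergence, every limit $j$ is bounded on $\R_+$, and $zj(z)$ solves \eqref{Fred}. Such a solution is unique. Indeed, the difference of two of them, divided by $1+z$, lies in $L^2(\R_+)$ and is annihilated by $1+\lambda A$, where $A$ has the positive semidefinite kernel $\frac{zt}{(1+z)(1+t)(1+z+t)}$. (This form of the equation is from \cite{GHW2}.) By \eqref{Euler}, $J(z)/z$ is bounded. Hence $J_L\to J$ locally uniformly, and $J_L(L)\to\infty$.

The curves \eqref{curve} therefore converge locally uniformly in $\eta$. Their real parts increase with $|\eta|$, and for the limit curve
\[
\Re J(-\tfrac12+\I\eta)-J(-\tfrac12)=\lambda\int_0^\infty\frac{\eta^2J(t)\,dt}{T(T^2+\eta^2)}\longrightarrow\infty\qquad(|\eta|\to\infty).
\]
So only a bounded range of $\eta$ contributes to any fixed disc. It follows that $\Omega^L\to\Omega_\infty$ locally, in measure and in Hausdorff distance. In particular $d_L:=\dist(0,\Omega^L)\to\dist(0,\Omega_\infty)$. Dominated convergence gives $G_{\Omega^L}\to G_{\Omega_\infty}$, locally uniformly on $\R_+^2$.

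For existence, take $\mu$ as in the statement, choose $L$ with $\mu^2J_L(L)=\Lambda^2$, and put $\mu^2_{bare}=-2\mu^2a_L$. Then $\Omega_\Lambda=\mu^2\Omega^L$ and $m_\Lambda\to m$.

Conversely, let $m_\Lambda\to m$. The ratio $a_L/J_L(L)$ is continuous in $L$ and tends to $-\infty$ as $L\to0$. If it never equalled $a/\Lambda^2$, it would always be smaller. Lemma~\ref{lem:potential}.iii) would then give $m_\Lambda^2\le2\Lambda^2d_L/J_L(L)$ for all $L$, hence $m_\Lambda=0$. So for large $\Lambda$ there are $L$ and $\mu_\Lambda$ with
\[
\Omega_\Lambda=\mu_\Lambda^2\Omega^L,\qquad\Lambda^2=\mu_\Lambda^2J_L(L),\qquad m_\Lambda^2=2\mu_\Lambda^2d_L .
\]
Since $d_L\ge\frac18$, the $\mu_\Lambda$ are bounded. Thus $L\ge J_L(L)\to\infty$ and $\mu_\Lambda\to\mu$, which proves the convergence.

Finally, \eqref{rec} shows that the $4$-point function extends to coinciding arguments with value $-\lambda G_\Omega^2\,\partial_x\partial_y\log G_\Omega$. At the origin this is the stated integral.
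\end{proof}

The function $G_\Omega$ with $\Omega=\mu^2\Omega_\infty$ is the one in \cite[Thm.~1]{GHW2}. There, $\log G$ is given as $\log\frac{\mu^2}{\mu^2+x+y}$ plus the difference of two integrals
\[
\frac1{2\pi\I}\int\big\{\log(x-\zeta)\,d\log(y-\bar\zeta)-\log(-\zeta)\,d\log(-\bar\zeta)\big\}.
\]
The first runs downwards along $\partial\Omega$, the second downwards along the line $s=-\mu^2/2$. By Stokes' theorem, the first is $\log G_\Omega$ and the second is $\log\frac{\mu^2}{\mu^2+x+y}$. This identification also holds for $-\frac1\pi<\lambda<0$, since $J$ is still injective on $\overline\Hp$, as we show next.

\subsection{Reflection positivity}

For $\lambda<0$ there is no measure, and the model is defined by the solution of \cite{GHW2}. We set $\mu=1$ and $\Omega=\Omega_\infty$. By Krein's criterion \cite[Appendix]{KN}, a positive function on $]0,\infty[$ is a Stieltjes function if and only if it extends holomorphically to the upper half-plane $\C_+$ with non-positive imaginary part.

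\begin{Theorem}\label{thm:RP}
Let $-\frac1\pi<\lambda\le\frac1\pi$. Then $x\mapsto G_\Omega(x,x)$ is a Stieltjes function if and only if $\lambda\le0$. By \cite{GWpos}, the Schwinger $2$-point function is thus reflection positive exactly for these $\lambda$.
\end{Theorem}
\begin{proof}
For $\lambda=0$ the function is $1/(1+2x)$. For $\lambda>0$, the set $\Omega$ is asymptotic to a sector of opening $\pi(1+\alpha)$ about the negative axis. So
\[
\log G_\Omega(x,x)=-\frac1\pi\int_{\Omega\cap\{|\zeta|<x\}}\frac{d^2\zeta}{|\zeta|^2}+O(1)=-(1+\alpha+o(1))\log x .
\]
Hence $xG_\Omega(x,x)\to0$, which is impossible for a non-zero Stieltjes function.

Let $\lambda<0$. By \eqref{Fred},
\begin{equation}
\frac{J(z)-J(z')}{z-z'}=1+|\lambda|\int_0^\infty J(t)\Big(\frac1{(1+t)^2}-\frac1{(1+t+z)(1+t+z')}\Big)dt .
\label{dq}
\end{equation}
Let $h(z)$ be the value of the right side at $z'=\bar z$, so that $\Im J(z)=h(z)\Im z$. The real part of \eqref{dq} is at least $\frac12(h(z)+h(z'))$. Hence $J$ is injective on $\{h>0\}$; this argument is due to Biane \cite{Biane}. That set contains $\overline\Hp$, where $h\ge J'(-\frac12)>0$. Moreover, $h\to-\infty$ at the cut $]-\infty,-1]$, and $J\to\infty$ at infinity. So $J:\{h>0\}\cap\C_+\to\C_+$ is proper, and therefore bijective.

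For $x=J(z)\in\C_+$, with $z$ in this set, put $S(x)=J(-1-z)$. This function is holomorphic and equals $\bar x$ on $\partial\Omega$. Let $x\in\Omega\cap\C_+$, and write $p=z+\frac12$ and $q=-\Re p>0$. Then $-1-z$ lies in the lower half of $\Hp$, so $\Im(x-S(x))>0$. With $T=t+\frac12$, equation \eqref{dq} gives
\begin{align*}
\Re(x-S(x))&=\Re\bigg(2p\Big(h(z)+|\lambda|\int_0^\infty J(t)\Big(\frac1{|T+p|^2}-\frac1{T^2-p^2}\Big)dt\Big)\bigg)\\
&=-2q\Big(h(z)+2|\lambda|\int_0^\infty J(t)\,\frac{|p|^2+qT}{|T^2-p^2|^2}\,dt\Big)<0 .
\end{align*}
Thus $x-S(x)$ lies in the second quadrant.

For $x\in\C_+$ let $\ell(x)$ be the exponent in \eqref{GOmega} at $y=x$. It is continuous, with $\bar\partial\ell=2\cdot1_\Omega/(x-\bar x)$. Therefore
\[
\tilde\ell(x)=\ell(x)+2\cdot1_\Omega(x)\log\frac{x-\bar x}{x-S(x)}
\]
is continuous on $\C_+$ and holomorphic off the analytic arc $\partial\Omega$. So it is holomorphic on $\C_+$, and it continues $\log G_\Omega(x,x)$. The imaginary part of its second term lies in $[-\pi,0]$. For the first term,
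\[
\Im\ell(x)=\frac1\pi\int_\Omega\frac{2\Im x\,(s-\Re x)}{|\zeta-x|^2\,|\zeta-\bar x|^2}\,d^2\zeta .
\]
The integral of the modulus of this integrand over $\C$ is finite and independent of $x$. The integrand is odd in $s-\Re x$ and concentrates at $\Re x$ as $\Im x\to0$. Hence $\Im\ell$ is bounded, and it tends to $0$ at every real point except $J(-\frac12)$, the only real point of $\partial\Omega$. The maximum principle for bounded harmonic functions gives $-\pi\le\Im\tilde\ell\le0$, and Krein's criterion applies.
\end{proof}

\section{Conclusion and outlook}

The correlation functions of the quartic matrix integral with one boundary component converge for every external matrix and every positive coupling, and a single plane domain encodes them. For four-dimensional Moyal space, the question of a continuum limit becomes the question whether this domain can approach the bottom of the spectrum. It can if and only if $\lambda\le\frac1\pi$. The end point suggested in \cite{GW} is thereby confirmed.

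The following problems are not settled here:
\begin{itemize}\itemsep0pt
\item The convergence in Theorem~\ref{thm:matrix} holds after smearing the matrix indices, and $\theta\to\infty$ precedes $\Lambda\to\infty$. A construction at finite $\theta$, the aim of \cite{SWW}, needs estimates on the scale of individual eigenvalues. Theorem~\ref{thm:main} suggests that it can succeed only for $\lambda\le\frac1\pi$.
\item Functions with several boundary components are of lower order in $1/V$. They require control of the fluctuations around the limit.
\item Theorem~\ref{thm:RP} concerns only the $2$-point function. The range in which it is reflection positive does not meet the range $\lambda>0$ in which the interacting measure exists.
\end{itemize}

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{GW} H.~Grosse, R.~Wulkenhaar, \emph{Self-dual noncommutative $\phi^4$-theory in four dimensions is a non-perturbatively solvable and non-trivial quantum field theory}, Commun. Math. Phys. 329 (2014) 1069, arXiv:1205.0465.
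\bibitem{DGMR} M.~Disertori, R.~Gurau, J.~Magnen, V.~Rivasseau, \emph{Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders}, Phys. Lett. B 649 (2007) 95.
\bibitem{GWnum} H.~Grosse, R.~Wulkenhaar, \emph{Solvable 4D noncommutative QFT: phase transitions and quest for reflection positivity}, arXiv:1406.7755.
\bibitem{PW} E.~Panzer, R.~Wulkenhaar, \emph{Lambert-W solves the noncommutative $\Phi^4$-model}, arXiv:1807.02945.
\bibitem{GHW1} H.~Grosse, A.~Hock, R.~Wulkenhaar, \emph{Solution of all quartic matrix models}, arXiv:1906.04600.
\bibitem{GHW2} H.~Grosse, A.~Hock, R.~Wulkenhaar, \emph{Solution of the self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space} (with an appendix by R.~Seiringer), JHEP 01 (2020) 081, arXiv:1908.04543.
\bibitem{HLW} A.~Hock, J.~Lindner, R.~Wulkenhaar, \emph{Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model}, arXiv:2611.08018.
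\bibitem{Wang} Z.~Wang, \emph{Constructive renormalization of the 2-dimensional Grosse--Wulkenhaar model}, Ann. Henri Poincar\'e 19 (2018) 2435.
\bibitem{SWW} C.~Song, H.~Weber, R.~Wulkenhaar, \emph{Stochastic quantization of $\lambda\phi^4_2$-theory in 2-d Moyal space}, arXiv:2502.02355.
\bibitem{GWpos} H.~Grosse, R.~Wulkenhaar, \emph{Solvable limits of a 4D noncommutative QFT}, arXiv:1306.2816.
\bibitem{GS} A.~Guionnet, D.~Shlyakhtenko, \emph{Free diffusions and matrix models with strictly convex interaction}, arXiv:math/0701787.
\bibitem{GM} A.~Guionnet, \'E.~Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.
\bibitem{Voi} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory VI}, Adv. Math. 146 (1999) 101.
\bibitem{Mat} A.~Matytsin, \emph{On the large $N$ limit of the Itzykson--Zuber integral}, arXiv:hep-th/9306077.
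\bibitem{GZ} A.~Guionnet, O.~Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. 188 (2002) 461.
\bibitem{GSak} B.~Gustafsson, M.~Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994) 1221.
\bibitem{GP} B.~Gustafsson, M.~Putinar, \emph{An exponential transform and regularity of free boundaries in two dimensions}, Ann. Scuola Norm. Sup. Pisa 26 (1998) 507.
\bibitem{TBAZW} R.~Teodorescu, E.~Bettelheim, O.~Agam, A.~Zabrodin, P.~Wiegmann, \emph{Normal random matrix ensemble as a growth problem}, arXiv:hep-th/0401165.
\bibitem{KLV} J.~R.~King, A.~A.~Lacey, J.~L.~V\'azquez, \emph{Persistence of corners in free boundaries in Hele-Shaw flow}, European J. Appl. Math. 6 (1995) 455.
\bibitem{KN} M.~G.~Krein, A.~A.~Nudelman, \emph{The Markov moment problem and extremal problems}, Amer. Math. Soc., 1977.
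\bibitem{Biane} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997) 705.
\end{thebibliography}

\end{document}
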